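\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title[Geodesics at the conformal infinity]{A short proof of the boundary regularity of geodesics in conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry and Nandi proved that an escaping geodesic in a conformally compact manifold reaches the boundary orthogonally, as a $\cC^{1,\theta}$ curve, and that its endpoint is a $\cC^\infty$ function of its initial velocity. The limiting curvature $-\kappa^2$ need not be constant. We give a short proof of their theorem. The asymptotics of a single geodesic follow from one differential inequality. For the endpoint, we replace the distance $x$ to the boundary by $s=\kappa/|\log x|$. With $s$ as a coordinate and as the time variable, Hamilton's equations are $\cC^\infty$ across $s=0$, so the textbook theorem on smooth flows applies.
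\end{abstract}

\maketitle

\section{Introduction and Main Results}

Conformal compactification turns questions about the infinity of a complete manifold into questions about a boundary. A Riemannian manifold $(X,g)$ of dimension $n+1$ is \emph{conformally compact} if $X$ is the interior of a compact manifold with boundary $\oX$ and $g=\rho^{-2}h$. Here $h$ is a smooth metric on $\oX$, and $\rho$ is a defining function for $\partial X$ that is positive on $X$. Such a metric is complete, and its sectional curvatures approach $-\kappa^2$ at the boundary, where $\kappa$ is the restriction of $|d\rho|_h$ to $\partial X$ \cite{Mazzeo}. It is \emph{asymptotically hyperbolic} if $\kappa$ is constant.

Mazzeo \cite{Mazzeo} showed that escaping geodesics converge to points of $\partial X$ and arrive in the normal direction. When $\kappa$ is constant, the rescaled cogeodesic flow is smooth up to the boundary, so the geodesics and the endpoint map are smooth too; see \cite{Mazzeo} and \cite[Lemma 2.1]{GGSU}. When $\kappa$ varies, the tangential momentum diverges logarithmically. S\'a Barreto and Wang \cite{SW} encountered this in their work on the resolvent of non-trapping metrics, where the Lagrangian swept out by the flow has polyhomogeneous singularities at the boundary.

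The behavior of geodesics for general $\kappa$ was determined by Curry and Nandi \cite{CN}. They first use barrier arguments to show that a geodesic becomes normal to the boundary. They then subtract the divergent part of the momentum and compute the resulting equations. These contain terms $x(\log x)^k$, where $x$ is the $h$-distance to $\partial X$, and so are not differentiable at $x=0$. The proof is completed by a regularity theorem for such equations, which they establish in an appendix.

The purpose of this paper is to give a proof that needs no barrier arguments, no computation of the transformed equations, and no theory of equations with non-smooth coefficients.

\subsection{Main Results}

Geodesics have unit speed unless we say otherwise. A geodesic \emph{leaves all compact sets} if $\rho(\gamma(t))\to0$ as $t\to\infty$. A \emph{Fermi chart} $(x^0,y^1,\dots,y^n)$ consists of $x^0=-x$ and local coordinates $y$ on $\partial X$, extended to be constant along the $h$-geodesics normal to $\partial X$. The indices $\al,\be$ run from $1$ to $n$. We regard $\kappa$ as a function of $y$ and write $\kappa_\al=\partial_\al\kappa$.

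\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{thm:main}
Let $g=\rho^{-2}h$ be conformally compact, and suppose that the geodesic $\gamma:[0,\infty)\to X$ leaves all compact sets. Then:
\begin{itemize}
\item[(i)] $\gamma(t)$ converges to a point $\gamma_\infty\in\partial X$;
\item[(ii)] in any Fermi chart around $\gamma_\infty$,
\[
\dot\gamma^0=\rho+O(\rho^2),\qquad \dot\gamma^\al=O(\rho^2\log\rho);
\]
\item[(iii)] the curve $\gamma([0,\infty))\cup\{\gamma_\infty\}$ is $\cC^{1,\theta}$-immersed in $\oX$ for every $\theta\in(0,1)$, and is orthogonal to $\partial X$ at $\gamma_\infty$;
\item[(iv)] for all $v\in TX$ near $\dot\gamma(0)$, of unit length or not, the geodesic with initial velocity $v$ converges to a point of $\partial X$, and this point is a $\cC^\infty$ function of $v$.
\end{itemize}
\end{theorem}

Parts (i)--(iii) will be read off from Hamilton's equations in a Fermi chart. For (iv) we replace $x$ by the coordinate
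\begin{equation}\label{eq:r}
r=-\frac{\log x}{\kappa(y)},\qquad\text{so that}\qquad x=e^{-\kappa(y)r}.
\end{equation}
The Hamiltonian then becomes that of a free particle on the $r$-axis, plus an error that decays exponentially in $r$. As a function of $s=1/r$, this error is smooth and vanishes to infinite order at $s=0$. Reaching the conformal infinity therefore amounts to crossing the hypersurface $s=0$ under a smooth flow.

Several ingredients come from earlier work. The inequality \eqref{eq:key} below is used for constant $\kappa$ in \cite[Lemma 2.3]{GGSU}, which follows \cite{Mazzeo}. The linear bound on the tangential momentum is \cite[Lemma 2.5]{CN}. The function $\kappa^{-1}\log x$ appears as a phase in \cite{SW}, and the tangential momenta of the coordinates $(r,y)$ agree asymptotically with the corrected momenta of \cite{CN}. Taking an inverse logarithm as a defining function is the logarithmic blow-up of Hassell, Mazzeo and Melrose \cite{HMM}. Our contribution is the observation that using $r$ as a coordinate and $1/r$ as time makes the flow smooth. The only result quoted in the proof of Theorem~\ref{thm:main} is the standard theorem on flows of smooth vector fields.

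The same coordinates quickly give the other theorems on geodesics in \cite{CN}. We include them to show that the shorter argument loses none of this information.

\begin{corollary}[{\cite[Theorem 1.8]{CN}}]\label{cor:shoot}
Take a Fermi chart centered at $q\in\partial X$. Every geodesic ending at $q$ is, near $q$, a graph
\[
y^\al(x)=-\frac{h^{\al\be}\kappa_\be}{2\kappa}(q)\,x^2\log x+u^\al x^2+o(x^2).
\]
Each $u\in T_q\partial X$ occurs for exactly one geodesic, up to translation of $t$.
\end{corollary}

\begin{corollary}[{\cite[Theorem 1.4]{CN}}]\label{cor:AH}
If $\partial X$ is connected, the following are equivalent:
\begin{itemize}
\item[(a)] $\kappa$ is constant;
\item[(b)] $\dot\gamma^\al=O(\rho^2)$ for every geodesic ending on $\partial X$;
\item[(c)] every such geodesic, with its endpoint added, is $\cC^\infty$-immersed in $\oX$.
\end{itemize}
\end{corollary}

\begin{corollary}[{\cite[Theorem 1.6]{CN}}]\label{cor:exp}
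For $p\in X$ close to $\partial X$, let $V_p$ be the set of unit vectors $v\in T_pX$ with $dx^0(v)>0$. The endpoint map is defined on all of $V_p$ and is a local $\cC^\infty$-diffeomorphism $V_p\to\partial X$. The images of these maps cover $\partial X$.
\end{corollary}

\subsection{An Example}

The method can be seen in the half-plane metrics of \cite[Section 1.2]{CN}, for which $h=dx^2+dy^2$, $\rho=\kappa x$ and $\kappa=e^{\varepsilon y}$. In the coordinates $(x,y)$, the momentum dual to $y$ has time derivative $-\varepsilon$, so it diverges when $\varepsilon\ne0$. In the coordinates $(r,y)$, with dual momenta $(\sigma,\eta)$, the Hamiltonian is
\[
H=\tfrac12\sigma^2+\tfrac12\kappa^2e^{-2\kappa r}(\eta-\varepsilon r\sigma)^2 .
\]
When $r=1/s$, the factor $e^{-2\kappa/s}$ absorbs all negative powers of $s$, and the second term extends smoothly by zero to $s\le0$.

\subsection*{Outline of the Paper}
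Section~\ref{sec:flow} estimates the momenta along one geodesic and extends the flow across $s=0$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The remaining subsections prove the corollaries.

\section{The cogeodesic flow at infinity}\label{sec:flow}

\subsection{Preliminary estimates}

Let $U=\{0<x<\delta\}$, with $\delta\in(0,1)$ small. We take each Fermi chart to be relatively compact in a larger one, so that smooth coefficients are bounded. In such a chart
\[
h=dx^2+h_{\al\be}\,dy^\al dy^\be,\qquad \rho=ax,
\]
where $a$ is smooth and positive up to $x=0$ and $a(0,y)=\kappa(y)$. Write covectors as $\xi_0\,dx^0+\xi_\al\,dy^\al$. The cogeodesic flow has Hamiltonian
\[
H=\tfrac12\rho^2\bigl(\xi_0^2+h^{\al\be}\xi_\al\xi_\be\bigr).
\]
Along a unit-speed geodesic $2H=1$. Hence, for $0\le i\le n$, the quantity $\rho\xi_i$ is bounded and
\[
\dot\xi_i=-\partial_i\log\rho-\tfrac12\rho^2(\partial_ih^{\al\be})\xi_\al\xi_\be=-\partial_i\log x+O(1).
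\]
Hamilton's equations thus read
\begin{equation}\label{eq:ham}
\dot x^0=\rho^2\xi_0,\quad\ \dot y^\al=\rho^2h^{\al\be}\xi_\be,\quad\
\dot\xi_0=\frac1x+O(1),\quad\ \dot\xi_\al=O(1).
\end{equation}
The function $\xi_0$ does not depend on the chart, finitely many charts cover $U$, and $\rho|\xi_0|\le1$. After decreasing $\delta$, we therefore have a constant $c>0$ such that
\begin{equation}\label{eq:key}
\dot\xi_0\ \ge\ c/\rho\ \ge\ c\,|\xi_0|\qquad\text{throughout }U.
\end{equation}

\begin{lemma}\label{lem:est}
A geodesic $\gamma$ that leaves all compact sets converges to a point $\gamma_\infty\in\partial X$. In a Fermi chart around $\gamma_\infty$, as $t\to\infty$,
\begin{equation}\label{eq:est}
\rho=O(e^{-ct}),\qquad \xi_\al=O(\log\rho),\qquad \rho\xi_0=1+O(\rho^2\log^2\rho).
\end{equation}
\end{lemma}

\begin{proof}
For large $t$ the geodesic stays in $U$, where $\dot\xi_0\ge c/\max\rho>0$. So $\xi_0\geq1$ from some time $T$ on, and \eqref{eq:key} gives
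\[
1/\rho\ \ge\ \xi_0\ \ge\ e^{c(t-T)}\qquad(t\ge T).
\]
Thus $|\dot\gamma|_h=\rho$ is integrable, and $\gamma$ converges in $\oX$ to a point where $\rho=0$. In a chart around that point, $\dot\xi_\al=O(1)$ gives $\xi_\al=O(t)$, and $t=O(\log\rho)$ by the last display. Finally, $\xi_0>0$ and $2H=1$ give $\rho\xi_0=(1-\rho^2h^{\al\be}\xi_\al\xi_\be)^{1/2}$.
\end{proof}

\subsection{Extending the flow across the boundary}

We now use the coordinates $(r,y)$ of \eqref{eq:r} and write covectors as $\sigma\,dr+\eta_\al\,dy^\al$. In this subsection the speed is arbitrary. Since $dx^0=x(\kappa\,dr+r\kappa_\al\,dy^\al)$, we have
\begin{equation}\label{eq:mom}
\sigma=\kappa x\xi_0,\qquad \eta_\al=\xi_\al+r\sigma\kappa_\al/\kappa,
\end{equation}
and hence
\begin{equation}\label{eq:H}
2H=\frac{a^2}{\kappa^2}\,\sigma^2
+x^2a^2h^{\al\be}\Bigl(\eta_\al-r\sigma\frac{\kappa_\al}{\kappa}\Bigr)\Bigl(\eta_\be-r\sigma\frac{\kappa_\be}{\kappa}\Bigr).
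\end{equation}

Only the form of this expression matters. Let $\cP$ consist of the polynomials in $r,\sigma,\eta$ whose coefficients are functions of $(x,y)$, smooth up to $x=0$. We view them as functions of $(r,y,\sigma,\eta)$ by setting $x=e^{-\kappa r}$. Since $a=\kappa$ at $x=0$, equation \eqref{eq:H} shows that
\[
H-\tfrac12\sigma^2\in x\cP.
\]
Since $\partial x/\partial r=-\kappa x$ and $\partial x/\partial y^\al=-r\kappa_\al x$, the space $x\cP$ is preserved by differentiation in $r,y,\sigma,\eta$. With $z=(y,\sigma,\eta)$, Hamilton's equations therefore have the form
\begin{equation}\label{eq:free}
\dot r=\sigma+xP,\qquad \dot z=xQ,
\end{equation}
where $P$ and the components of $Q$ belong to $\cP$. Where $\dot r>0$, we may take $s=1/r$ as the independent variable, and \eqref{eq:free} becomes
\begin{equation}\label{eq:ode}
\frac{dz}{ds}=F(s,z):=-\frac{x\,r^2Q}{\sigma+xP}.
\end{equation}

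\begin{lemma}\label{lem:smooth}
Each element of $x\cP$, extended by zero to $s\le0$, is a $\cC^\infty$ function of $(s,z)$. Consequently $F$ is $\cC^\infty$ on the open set $\Omega=\{\sigma+xP>0\}$. This set contains $\{s=0,\ \sigma>0\}$, and $F$ vanishes there.
\end{lemma}

\begin{proof}
For $k\ge0$, let $E_k(\tau)=\tau^{-k}e^{-1/\tau}$ when $\tau>0$ and $E_k(\tau)=0$ when $\tau\le0$. These functions are smooth on $\mathbb{R}$, and
\[
xr^k=\kappa(y)^{-k}E_k\bigl(s/\kappa(y)\bigr).
\]
So $x,xr,xr^2,\dots$ all extend smoothly by zero. An element of $x\cP$ is a finite sum of these, each multiplied by a smooth function of $(x,z)$. The statements about $F$ follow because $xr^2Q$ and $xP$ lie in $x\cP$.
\end{proof}

\subsection{Extending geodesics to the boundary}

\begin{lemma}\label{lem:reach}
Let $\gamma$ be a geodesic that leaves all compact sets, and take a Fermi chart around $\gamma_\infty$. A final segment of $\gamma$, parametrized by $s$, extends to a solution of \eqref{eq:ode} in $\Omega$ on a closed interval $[0,s_0]$. Moreover $z(0)=(\gamma_\infty,1,\eta_\infty)$ for some $\eta_\infty\in\mathbb{R}^n$.
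\end{lemma}

\begin{proof}
By \eqref{eq:est} and \eqref{eq:mom}, $\sigma=(\kappa/a)\rho\xi_0\to1$, while $r$ and $\eta$ are $O(\log\rho)$. Along $\gamma$, each element of $x\cP$ is therefore $O(\rho^{1/2})=O(e^{-ct/2})$. By \eqref{eq:free}, $\dot r\to1$ and $\dot z$ is integrable. So $z(s)$ solves \eqref{eq:ode} on some interval $(0,s_0]$ and has a limit $z(0)$ of the stated form. Since $(0,z(0))\in\Omega$, the equation holds at $s=0$ by continuity.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (i) is contained in Lemma~\ref{lem:est}. Substituting \eqref{eq:est} in \eqref{eq:ham} gives
\[
\dot x^0=\rho+O(\rho^3\log^2\rho),\qquad \dot y^\al=O(\rho^2\log\rho),
\]
which implies (ii).

For (iii), note that $-\dot x$ is comparable to $x$ for large $t$. A final segment of $\gamma$ is thus a graph $y(x)$, with slope
\begin{equation}\label{eq:slope}
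\frac{dy^\al}{dx}=-h^{\al\be}\xi_\be\cdot\frac1{\xi_0}=O(x\log x).
\end{equation}
By \eqref{eq:ham} and \eqref{eq:est}, the factor $h^{\al\be}\xi_\be$ is $O(\log x)$ and has $t$-derivative $O(1)$. The factor $1/\xi_0$ is $O(x)$ and has $t$-derivative $-\dot\xi_0/\xi_0^2=O(x)$. Differentiating the product and dividing by $\dot x$, we find $y''(x)=O(\log x)$. So $y''\in L^p$ near $0$ for every finite $p$, and H\"older's inequality gives
\[
|y'(x_1)-y'(x_2)|\le C_p\,|x_1-x_2|^{1-1/p}.
\]
Hence $y$ is $\cC^{1,\theta}$ up to $x=0$ for every $\theta\in(0,1)$, and $y'(0)=0$ by \eqref{eq:slope}. The rest of $\gamma$ is smoothly immersed, so (iii) holds.

For (iv), recall that the maximal flow of a $\cC^\infty$ vector field has an open domain and is $\cC^\infty$ on it \cite[Theorem 9.12]{Lee}. By Lemma~\ref{lem:smooth}, this applies to $\partial_s+F\cdot\partial_z$ on $\Omega$. By Lemma~\ref{lem:reach}, $\gamma$ gives a solution of \eqref{eq:ode} on $[0,s_0]$. So every solution with nearby data at $s_0$ exists on $[0,s_0]$ and depends smoothly on those data.

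Now $\gamma$ crosses $\{s=s_0\}$ transversally at a finite time. By the implicit function theorem, so does the geodesic with initial velocity $v$ near $\dot\gamma(0)$, and its data $z_v(s_0)$ at the crossing are smooth in $v$. From then on this geodesic follows the solution $z_v(s)$, and $s\to0$ corresponds to $t\to\infty$ because $\dot r=\sigma+xP$ is positive and continuous on $[0,s_0]$. It therefore converges to the boundary point given by the $y$-component of $z_v(0)$, which is a smooth function of $v$. \qed

\subsection{Proof of Corollary \ref{cor:shoot}}

The function $H$ is conserved for $s>0$, and by Lemma~\ref{lem:smooth} it extends continuously to $s=0$ with value $\sigma^2/2$. So, for any $\eta_\infty\in\mathbb{R}^n$, the solution of \eqref{eq:ode} with $z(0)=(q,1,\eta_\infty)$ gives a unit-speed geodesic ending at $q$. By Lemma~\ref{lem:reach} and uniqueness of solutions, this is a bijection from $\mathbb{R}^n$ to the geodesics ending at $q$, taken up to translation of $t$.

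By \eqref{eq:slope} and \eqref{eq:mom},
\begin{equation}\label{eq:exact}
\frac1x\frac{dy^\al}{dx}=-h^{\al\be}\Bigl(\frac{\kappa_\be}{\kappa}\log x+\frac{\kappa\,\eta_\be}{\sigma}\Bigr).
\end{equation}
Since $F$ vanishes at $s=0$, we have $z(s)=z(0)+O(s^2)$. Also $x=O(s^2)$ and $\log x=O(1/s)$. On the right of \eqref{eq:exact}, we may thus replace everything except $\log x$ by its value at $s=0$, with error $o(1)$. Multiplying by $x$ and integrating gives the stated expansion, with
\[
u^\al=h^{\al\be}\Bigl(\frac{\kappa_\be}{4\kappa}-\frac{\kappa}{2}\,\eta_{\infty,\be}\Bigr)\quad\text{at }q.
\]
The map $\eta_\infty\mapsto u$ is an affine bijection. \qed

\subsection{Proof of Corollary \ref{cor:AH}}

Suppose $\kappa$ is constant. Then $\xi_\al=\eta_\al$ is bounded, which gives (b). No powers of $r$ occur in \eqref{eq:H} or in its derivatives, so $P$ and $Q$ are smooth functions of $(x,z)$. The equation $dz/dx=-Q/(\kappa(\sigma+xP))$ is then smooth up to $x=0$, which gives (c).

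Suppose $\kappa$ is not constant. Choose $q$ with $d\kappa(q)\neq0$ and, by Corollary~\ref{cor:shoot}, a geodesic ending at $q$. By \eqref{eq:exact}, $y'(x)/x$ is unbounded, so (b) fails. Since $y'(0)=0$, the graph is not $\cC^2$ at $q$, so (c) fails as well. \qed

\subsection{Proof of Corollary \ref{cor:exp}}

Decrease $\delta$ so that the sectional curvatures are negative on $U$, and let $p\in U$. A geodesic $\gamma$ with initial velocity $v\in V_p$ starts with $\xi_0>0$. By \eqref{eq:key}, $\xi_0$ increases, so $x$ decreases and $\gamma$ stays in $U$, with $1/\rho\ge\xi_0(0)e^{ct}$. By Theorem~\ref{thm:main}, the endpoint map is defined and smooth on $V_p$. By Corollary~\ref{cor:shoot}, the images cover $\partial X$.

Let $w\in T_vV_p$ lie in the kernel of the differential of the endpoint map. Take a curve $v_\epsilon$ in $V_p$ through $v$ with tangent $w$, and let $J$ be the Jacobi field of the resulting variation of $\gamma$. Then $J\perp\dot\gamma$, $J(0)=0$ and $\nabla_tJ(0)=w$.

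Let $z_\epsilon(s)$ be the corresponding solutions of \eqref{eq:ode} on $[0,s_0]$. At $\epsilon=0$, the derivative $\partial_\epsilon z_\epsilon$ is bounded and $\partial_\epsilon y_\epsilon(0)=0$. By \eqref{eq:H}, $\dot y=\partial H/\partial\eta$ has components in $x^2\cP$, a space that is also preserved by differentiation. So the $y$-components of $F$ have $z$-derivatives $O(x^{3/2})$ along $\gamma$. Differentiate \eqref{eq:ode} in $\epsilon$ and integrate from $s=0$. As $x$ is monotone along $\gamma$, this gives $\partial_\epsilon y_\epsilon=O(x^{3/2})$.

The fields $\partial/\partial y^\al$ of the coordinates $(r,y)$ have bounded $h$-length. The variation field at fixed $s$ therefore has $g$-length $O(x^{1/2})$. Its component orthogonal to $\dot\gamma$ is $J$, so $|J|_g\to0$ as $t\to\infty$. In negative curvature $|J|_g^2$ is convex, and it vanishes at $t=0$. Hence $J=0$ and $w=0$. Since $\dim V_p=\dim\partial X$, the endpoint map is a local diffeomorphism. \qed

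\end{document}
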